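\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Gmp}[1]{{\mathbb{G}_m^{\wedge #1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\eff}{{\text{eff}}}
\newcommand{\veff}{{\text{veff}}}
\newcommand{\gp}{{\text{gp}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KO}{{KO}}
\newcommand{\ul}{\underline}
\newcommand{\wequi}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}

\title{The Generalized Slices of Hermitian K-Theory via Gram Matrices}
\author{Claude}
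\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bachmann's computation of the generalized slices of
$\KO$, including both decompositions of the zeroth one. The original argument
rests on the geometry of quaternionic Grassmannians and on the theorem that they
represent symplectic $K$-theory. We replace these by the observation that
non-degenerate Gram matrices form an open subset of an affine space.
\end{abstract}

\section{Introduction}

Taken two at a time, the homotopy groups of real topological $K$-theory repeat
the pattern $(\ZZ, \ZZ/2)$, $(\ZZ/2, 0)$, $(\ZZ, 0)$, $(0,0)$. The motivic way
of taking homotopy groups two at a time is to form the generalized slices
$\tilde{s}_n$ of Spitzweck-{\O}stv{\ae}r \cite{SO}. Bachmann discovered that the
hermitian $K$-theory spectrum $\KO$ then displays the same pattern
\cite[Theorem 16]{Bac}.

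\begin{thm*}[Bachmann; see Theorem \ref{thm:main}]
Over a perfect field of characteristic not two, the spectrum
$T^{\wedge -n} \wedge \tilde{s}_n \KO$ is equivalent to
\[ \tilde{s}_0 \KO, \quad H_\mu\ZZ/2, \quad H_\mu\ZZ, \quad 0 \]
for $n \equiv 0, 1, 2, 3 \pmod 4$ respectively. The first of these sits in
triangles
\[ H_\mu\ZZ/2[1] \to \tilde{s}_0 \KO \to \tilde{H}\ZZ
   \qquad\text{and}\qquad
   \Gm \wedge H_W\ZZ \to \tilde{s}_0 \KO \to H_\mu\ZZ. \]
\end{thm*}

Here $H_\mu\ZZ$, $\tilde{H}\ZZ$ and $H_W\ZZ$ stand for ordinary, generalized and
Witt-motivic cohomology. The purpose of this article is to give a simpler proof.

The substance of the theorem is the computation of the ordinary zero-slices of
certain connective covers. By a theorem of Levine this can be done in
$S^1$-spectra, and there $s_0$ does not distinguish a non-empty open subset of
affine space from a point. Now a symmetric or alternating form is locally a Gram
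matrix up to change of basis. The non-degenerate Gram matrices of a given size
form an open subset of an affine space, and so do the changes of basis. Hence
$s_0$ sees nothing of a form but its rank. This shows in one stroke that
connective algebraic, orthogonal and symplectic $K$-theory all have zero-slice
$\ZZ$. The two remaining shifts of hermitian $K$-theory are cofibres of
forgetful maps, so their zero-slices are $\ZZ/1$ and $\ZZ/2$.

\paragraph{Relationship to Other Works.}

The proof in \cite{Bac} starts from the symplectic case. It identifies the
symplectic $K$-theory space with $\ZZ \times HGr$ \cite{PW2, ST}, and analyses
the quaternionic Grassmannians inductively using the geometry of \cite{PW1}. It
also takes as input the zero-slice of $KGL$, and it identifies the answers by
working in the abelian category of effective homotopy modules. None of these
ingredients is needed below. What we retain are the foundational results listed
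in Section \ref{sec:recollections}, chiefly Levine's theorem and the Bott
triangle.

The theorem has been extended to more general bases by Bachmann-Elmanto-Morrow
\cite{BEM} and Kolderup-R\"ondigs-{\O}stv{\ae}r \cite{KRO}. The latter reduce to
perfect fields, where they reuse the argument with $HGr$. Stacks of forms appear
in the framed models for the very effective cover of $\KO$ \cite{HJNY, Bac2},
but there \cite{Bac} serves as an input.

Several ideas below are borrowed. Computing the zero-slice of an $S^1$-spectrum
from powers of a space, by means of the bar construction, is due to Voevodsky
\cite[Proposition 4.4]{Voe}. The closest model for Proposition \ref{prop:gram}
is the work of Bachmann-Elmanto \cite[Theorem 4.1]{BE}, who determine the
zero-slice of the sphere by showing that a monoid of framed Hilbert schemes is
birationally equivalent to $\NN$. Elmanto-Nardin-Yakerson \cite{ENY} treat
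twisted $K$-theory in a similar way. The formal Lemmas \ref{lemm:cover},
\ref{lemm:triangles} and \ref{lemm:truncation} are versions of \cite[Lemmas 10,
11 and 15]{Bac} and are proved again here, and the idea of passing between the
shifts of $\KO$ by truncating the Bott triangle also comes from that paper. Our
contribution is to run the birational argument on Gram matrices, and to shorten
the rest of the proof accordingly. No result of \cite{Bac} is assumed.

\paragraph{Organisation of this Article.}

Section \ref{sec:recollections} states the results we quote. Section
\ref{sec:formal} contains three formal lemmas about slices. Section
\ref{sec:gram} is the geometric part of the proof, and in Section
\ref{sec:main} we deduce the theorem.

\paragraph{Conventions.}

We fix a perfect field $k$ of characteristic not two. (The restriction on the
characteristic is already present in the construction \cite{Hor} of the spectrum
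$\KO$ studied in \cite{Bac}.) Sheaves are Nisnevich sheaves on the category
$Sm(k)$ of smooth separated $k$-schemes of finite type, and $\ZZ/m$ also denotes
a constant sheaf. We work with stable $\infty$-categories, call cofibre
sequences triangles, and index $t$-structures homologically. The motivic sphere
spectrum is $S$, and $T = S^1 \wedge \Gm$.

\section{Recollections on Slices and Hermitian K-Theory}
\label{sec:recollections}

We regard $\SH^{S^1}(k)$ as the category of $\Aff^1$-invariant sheaves of
spectra. Let $\omega: \SH(k) \to \SH^{S^1}(k)$ be the functor taking $E$ to the
sheaf of mapping spectra $X \mapsto \operatorname{map}(\Sigma^\infty X_+, E)$.

\paragraph{Homotopy sheaves.}
For $E \in \SH(k)$ put $\ul{\pi}_i(E)_j = \ul{\pi}_i\, \omega(E \wedge
\Gmp{j})$. We use the following results of Morel \cite{Mor1, Mor2, Mor3}.
Vanishing of homotopy sheaves defines non-degenerate $t$-structures on
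$\SH^{S^1}(k)$ and $\SH(k)$. The functor $\omega$ is $t$-exact, and the spectra
$\Sigma^\infty X_+$ are connective. The heart of $\SH(k)$ consists of the
homotopy modules $M = M_*$. For these $\omega M = M_0$, and $M_{j-1}$ is the
contraction of $M_j$. We have $\ul{\pi}_0(S)_* = \ul{K}^{MW}_*$, with quotients
$\ul{K}^M_* = \ul{K}^{MW}_*/\eta$ and $\ul{K}^W_* = \ul{K}^{MW}_*/h$ in the
heart. Multiplication by $\eta$ factors through a map
\begin{equation} \label{eq:eta}
  \Gm \wedge \ul{K}^W_* \to \ul{K}^{MW}_*,
\end{equation}
which is an isomorphism in degree $-1$, where both sides are the Witt sheaf.

\paragraph{Slices.}
Let $\SH(k)^\eff$ be the localizing subcategory generated by the $\Sigma^\infty
X_+$, and let $\SH(k)^\veff$ be the subcategory they generate under colimits and
extensions. The coreflections onto $T^{\wedge n} \wedge \SH(k)^\eff$ and
$T^{\wedge n} \wedge \SH(k)^\veff$ are written $f_n$ and $\tilde{f}_n$. The
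cofibres of $f_{n+1} \to f_n$ and $\tilde{f}_{n+1} \to \tilde{f}_n$ are $s_n$
and $\tilde{s}_n$. The spectra in the theorem are defined, as in \cite{Bac}, by
\[ H_\mu\ZZ = f_0 \ul{K}^M_*, \quad H_\mu\ZZ/2 = f_0(\ul{K}^M_*/2), \quad
   \tilde{H}\ZZ = f_0 \ul{K}^{MW}_*, \quad H_W\ZZ = f_0 \ul{K}^W_*. \]
It is immediate from the definitions that $\omega f_0 \wequi \omega$ and that
$\omega$ is conservative on effective spectra. In other words, $f_0$ and
$\omega$ invert the same maps. Since $f_n(\Gmp{n} \wedge E) \wequi \Gmp{n}
\wedge f_0 E$, it follows that
\begin{equation} \label{eq:modules}
  \text{$f_n$ inverts any map of homotopy modules which is invertible in degree $-n$.}
\end{equation}

On $\SH^{S^1}(k)$, let $f_1$ be the coreflection onto the localizing subcategory
generated by the $\Gm \wedge \Sigma^\infty_{S^1} X_+$, and let $s_0$ be the
cofibre of $f_1 \to \operatorname{id}$. These functors preserve colimits,
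because the generators are compact. A constant sheaf has no higher cohomology on
smooth schemes, and has the same sections on $X$ and on $X \times \Gm$. So its
contraction vanishes, and $s_0$ leaves it unchanged. Levine's theorem
(\cite[Theorems 7.1.1 and 9.0.3]{Lev}, see also \cite[Corollary 5.3]{BE}) says
that
\begin{equation} \label{eq:levine}
  \omega s_0 E \wequi s_0 \omega E \quad\text{for all } E \in \SH(k).
\end{equation}

\paragraph{Hermitian $K$-theory.}
Write $K, GW^{[n]} \in \SH^{S^1}(k)$ for algebraic $K$-theory and the shifted
Grothendieck-Witt spectra. Their stalks are their values on henselian local
rings, and $K$ is connective. Put $\KO^{[n]} = T^{\wedge n} \wedge \KO$. By
construction $\omega \KO^{[n]} \wequi GW^{[n]}$ and $\KO^{[n+4]} \wequi
\KO^{[n]}$; see \cite{Hor} and \cite[Section 9]{Sch}. We need four standard
facts.
\begin{enumerate}[(H1)]
\item For a $k$-algebra $R$, the connective covers of $K(R)$, $GW^{[0]}(R)$ and
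  $GW^{[2]}(R)$ are naturally the group completions, under direct sum, of the
  groupoids of finitely generated projective modules, of non-degenerate
  symmetric forms, and of non-degenerate alternating forms. For the last two see
  \cite[Appendix A]{Sch}.
\item There are Bott triangles $GW^{[n]} \xrightarrow{F} K \to GW^{[n+1]}$
  \cite[Theorem 6.1]{Sch}. For $n = 0, 2$, the effect of $F$ on $\pi_0$ is, up
  to sign, to send a form to its underlying module.
\item We have $\ul{\pi}_{-1} GW^{[n]} = 0$ for $n = 0, 2$. Indeed $\pi_{-1}
  GW^{[n]}$ is the Witt group $W^{n+1}$ \cite[Proposition 6.3]{Sch}, and the odd
  Witt groups of a local $k$-algebra vanish \cite[Theorem 5.6]{Bal}.
\item The unit $S \to \KO$ induces an isomorphism $\ul{K}^{MW}_0 \to
  \ul{\pi}_0(\KO)_0$; see \cite[Lemma 3.10]{Mor3} and \cite[Section 4]{AF}.
\end{enumerate}

\section{Generalities on the Slice Filtrations}
\label{sec:formal}

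We first express generalized slices through ordinary ones.

\begin{lemm} \label{lemm:cover}
For $E \in \SH(k)$ we have $\tilde{f}_n E \wequi f_n(E_{\ge n})$, naturally in $E$.
\end{lemm}
\begin{proof}
Smashing with $T$ raises the index of each of the three filtrations by one, so
we may take $n = 0$. The category $\SH(k)^\veff$ is the non-negative part of a
$t$-structure \cite[Proposition 1.4.4.11]{Lur}. Hence the cofibre $C$ of
$\tilde{f}_0 E \to E$ satisfies $[\Sigma^\infty X_+[i], C] = 0$ for $i \ge 0$,
and so $\omega C \in \SH^{S^1}(k)_{<0}$. Very effective spectra are connective
and effective, because the generators are. It follows that $\omega \tilde{f}_0 E
\wequi (\omega E)_{\ge 0}$, and that $\tilde{f}_0 E \to E$ lifts canonically to
$f_0(E_{\ge 0})$. The lift is a map of effective spectra which $\omega$ inverts,
so it is an equivalence.
\end{proof}

\begin{lemm} \label{lemm:triangles}
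Every $E \in \SH(k)$ gives rise to triangles
\begin{gather}
  s_0(E_{\ge 1}) \to \tilde{s}_0 E \to f_0 \ul{\pi}_0(E)_*, \label{eq:first} \\
  f_1 \ul{\pi}_0(E)_* \to \tilde{s}_0 E \to s_0(E_{\ge 0}). \label{eq:second}
\end{gather}
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:cover}, $\tilde{s}_0 E$ is the cofibre of $f_1(E_{\ge 1}) \to
f_0(E_{\ge 0})$. Factor this map through $f_0(E_{\ge 1})$, respectively through
$f_1(E_{\ge 0})$, and apply the octahedral axiom.
\end{proof}

\paragraph{Remark.}
The left term of \eqref{eq:first} lies in $\SH(k)^\veff[1]$, and the right term
is right orthogonal to this category. The same holds for \eqref{eq:second} and
$T \wedge \SH(k)^\eff$. These properties determine the two triangles, which are
therefore the canonical decompositions considered in \cite{Bac}.

\paragraph{}
Next we show that motivic cohomology can be recognised after applying $\omega$.

\begin{lemm} \label{lemm:recognition}
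Let $m \ge 0$, and let $E$ be an effective spectrum with $\omega E \wequi
\ZZ/m$. Then $E \wequi f_0(\ul{K}^M_*/m)$.
\end{lemm}
\begin{proof}
Put $M = \ul{\pi}_0(E)_*$. Both maps in $E \leftarrow E_{\ge 0} \to M$ are
inverted by $\omega$, so $E \wequi f_0 M$. We have $M_0 = \ZZ/m$ and hence
$M_{-1} = 0$. The element $1 \in M_0(k) = [S, M]$ is thus killed by $m$ and by
$\eta$. So the map $\ul{K}^{MW}_* \to M$ which it defines factors through
$\ul{K}^M_*/m$. In degree zero we obtain an endomorphism of $\ZZ/m$ fixing $1$,
and we conclude by \eqref{eq:modules}.
\end{proof}

\section{Gram Matrices}
\label{sec:gram}

Let $L$ be the functor from presheaves of spectra to $\SH^{S^1}(k)$ given by
motivic localization followed by $s_0$. It preserves colimits and inverts
stalkwise equivalences. Call a map of presheaves of spaces an
\emph{$L$-equivalence} if it is inverted by $\mathcal{X} \mapsto L
\Sigma^\infty_{S^1} \mathcal{X}_+$. Colimits of $L$-equivalences are again
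$L$-equivalences. The following is well known, see e.g.\ \cite[Lemma 3.1]{BE}.

\begin{lemm} \label{lemm:open}
If $U \subset \Aff^d$ is open and non-empty, then $U \to \Spec k$ is an
$L$-equivalence.
\end{lemm}
\begin{proof}
We use noetherian induction on the reduced complement $Z$ of $U$. If $Z$ is
empty, the claim is homotopy invariance. Otherwise, as $k$ is perfect, $Z$ has a
non-empty smooth open subscheme $Z'$ whose normal bundle is trivial, of some rank
$c \ge 1$. The set $U' = U \cup Z'$ is open in $\Aff^d$, and homotopy purity
\cite[Theorem 3.2.23]{MV} gives $U'/U \wequi T^{\wedge c} \wedge Z'_+$. This is
killed by $s_0$, so $U \to U'$ is an $L$-equivalence. The inductive hypothesis
applies to $U'$.
\end{proof}

For $A = K$ or $A = GW^{[0]}$, let $\rho: A_{\ge 0} \to \ul{\pi}_0 A \to \ZZ$ be
the rank. For $A = GW^{[2]}$, let $\rho$ be half the rank.

\begin{prop} \label{prop:gram}
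In each of these three cases, $\rho$ induces an equivalence $s_0(A_{\ge 0})
\wequi \ZZ$.
\end{prop}
\begin{proof}
For $r \ge 0$, define a group scheme $G_r$ and a scheme $U_r$ as follows.
\begin{center}
\begin{tabular}{c|c|l}
$A$ & $G_r$ & $U_r$ \\
\hline
$K$ & $GL_r$ & $\Spec k$ \\
$GW^{[0]}$ & $GL_r$ & invertible symmetric $r \times r$ matrices \\
$GW^{[2]}$ & $GL_{2r}$ & invertible alternating $2r \times 2r$ matrices
\end{tabular}
\end{center}
Each $G_r$ and each $U_r$ is a non-empty open subscheme of an affine space. The
group $G_r$ acts on $U_r$, trivially in the first case and by $u \cdot g = g^t u
g$ in the others. Let $\cM_r(X)$ be the action groupoid of $G_r(X)$ on $U_r(X)$.
Block sum makes $\cM = \coprod_r \cM_r$ a presheaf of symmetric monoidal
groupoids, and $r$ defines a symmetric monoidal map from $\cM$ to the constant
presheaf $\NN$.

Over a local ring, finitely generated projective modules are free and
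non-degenerate alternating forms have even rank. So there $\cM$ is equivalent to
the groupoid appearing in (H1). Writing $(-)^\gp$ for sectionwise group
completion, viewed as a presheaf of spectra, we find that $\rho$ is the
sheafification of $\cM^\gp \to \NN^\gp$. As $s_0 \ZZ = \ZZ$, we have to show
that $L$ inverts this last map.

We first claim that $\cM^m \to \NN^m$ is an $L$-equivalence for every $m \ge 0$.
It is a coproduct of maps $\cM_{r_1} \times \dots \times \cM_{r_m} \to \Spec k$.
The source of such a map is the geometric realization of a simplicial scheme
\[ [p] \mapsto U \times G^p, \qquad\text{where }
   U = \textstyle\prod_i U_{r_i} \text{ and } G = \textstyle\prod_i G_{r_i}. \]
Every $U \times G^p$ is non-empty and open in an affine space, so the claim
follows from Lemma \ref{lemm:open}.

Now recall Segal's description of group completion \cite{Seg}. We have
\[ \cM^\gp \wequi \colim_n \Sigma^\infty_{S^1}(B^n \cM)[-n], \]
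where the iterated bar construction $B^n \cM$ is the realization of a simplicial
object whose terms are finite powers of $\cM$. All of this is natural in $\cM$.
By the claim, each $B^n \cM \to B^n \NN$ is an $L$-equivalence. Cofibring out
the base points and passing to the colimit gives $L \cM^\gp \wequi L \NN^\gp$.
\end{proof}

\section{The Slices of $\KO$}
\label{sec:main}

To reach the odd shifts we truncate the Bott triangles.

\begin{lemm} \label{lemm:truncation}
Let $A \to B \to C$ be a triangle in $\SH^{S^1}(k)$ whose boundary map
$\ul{\pi}_i C \to \ul{\pi}_{i-1} A$ is zero. Then $A_{\ge i} \to B_{\ge i} \to
C_{\ge i}$ is a triangle.
\end{lemm}
\begin{proof}
Since $\ul{\pi}_i B \to \ul{\pi}_i C$ is onto, the fibre of $B_{\ge i} \to
C_{\ge i}$ has no homotopy sheaves below degree $i$. By the five lemma, its map
to $A$ is an isomorphism on $\ul{\pi}_j$ for $j \ge i$.
\end{proof}

\begin{prop} \label{prop:table}
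We have $s_0(GW^{[0]}_{\ge 1}) \wequi \ZZ/2[1]$, and
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
  n & 0 & 1 & 2 & 3 \\
  \hline
  \ul{\pi}_0 GW^{[n]} & \ul{GW} & 0 & \ZZ & \ZZ/2 \\
  s_0(GW^{[n]}_{\ge 0}) & \ZZ & 0 & \ZZ & \ZZ/2
\end{array} \]
\end{prop}
\begin{proof}
The columns $n = 0, 2$ follow from (H1) and Proposition \ref{prop:gram}, because
a non-degenerate alternating form over a local ring has a symplectic basis.
Likewise $\rho$ identifies both $\ul{\pi}_0 K$ and $s_0 K$ with $\ZZ$.

For $n = 0, 2$, the facts (H2), (H3) and Lemma \ref{lemm:truncation} give a
triangle
\[ GW^{[n]}_{\ge 0} \xrightarrow{F} K \to GW^{[n+1]}_{\ge 0}. \]
Put $d = 1$ if $n = 0$, and $d = 2$ if $n = 2$. Then $\rho F = \pm d \rho$, since
a map from a connective object to the heart is determined by its effect on
$\ul{\pi}_0$. Thus $\ul{\pi}_0 F$ has image $d\ZZ$, and by Proposition
\ref{prop:gram} the map $s_0 F$ is $\pm d: \ZZ \to \ZZ$. So both $\ul{\pi}_0
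GW^{[n+1]}$ and $s_0(GW^{[n+1]}_{\ge 0})$ are $\ZZ/d$. This completes the table.

Finally, rotate the Bott triangle for $n = 3$ to get $K \to GW^{[0]} \to
GW^{[3]}[1]$. Its boundary map $\ul{\pi}_1(GW^{[3]}[1]) \to \ul{\pi}_0 K$ is a
map $\ZZ/2 \to \ZZ$, hence zero. Lemma \ref{lemm:truncation} gives a triangle
\[ K_{\ge 1} \to GW^{[0]}_{\ge 1} \to (GW^{[3]}_{\ge 0})[1]. \]
The left term is the fibre of $\rho: K \to \ZZ$, so $s_0$ kills it. By the
table, $s_0$ takes the right term to $\ZZ/2[1]$.
\end{proof}

It remains to transport this computation to $\SH(k)$.

\begin{thm} \label{thm:main}
For every $n \in \ZZ$ there is an equivalence
\[ \tilde{s}_n \KO \wequi T^{\wedge n} \wedge
  \begin{cases}
  \tilde{s}_0 \KO & \text{if } n \equiv 0 \pmod{4}, \\
  H_\mu \ZZ/2     & \text{if } n \equiv 1 \pmod{4}, \\
  H_\mu \ZZ       & \text{if } n \equiv 2 \pmod{4}, \\
  0               & \text{if } n \equiv 3 \pmod{4}.
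  \end{cases} \]
For $E = \KO$, the triangles \eqref{eq:first} and \eqref{eq:second} take the form
\[ H_\mu\ZZ/2[1] \to \tilde{s}_0 \KO \to \tilde{H}\ZZ
   \qquad\text{and}\qquad
   \Gm \wedge H_W\ZZ \to \tilde{s}_0 \KO \to H_\mu\ZZ. \]
\end{thm}
\begin{proof}
By \eqref{eq:levine} and the $t$-exactness of $\omega$, we have $\omega
s_0(\KO^{[n]}_{\ge i}) \wequi s_0(GW^{[n]}_{\ge i})$. Zero-slices are effective,
so Proposition \ref{prop:table} and Lemma \ref{lemm:recognition} show that
\[ s_0(\KO^{[n]}_{\ge 0}) \wequi H_\mu\ZZ, \; 0, \; H_\mu\ZZ, \; H_\mu\ZZ/2
   \qquad\text{for } n = 0, 1, 2, 3, \]
and that $s_0(\KO_{\ge 1}) \wequi H_\mu\ZZ/2[1]$.

For $n = 1, 2, 3$ the sheaf $\ul{\pi}_0(\KO^{[n]})_0$ is constant by Proposition
\ref{prop:table}, so its contraction $\ul{\pi}_0(\KO^{[n]})_{-1}$ vanishes. By
\eqref{eq:modules} the left term of \eqref{eq:second} is then zero, whence
$\tilde{s}_0 \KO^{[n]} \wequi s_0(\KO^{[n]}_{\ge 0})$. Since $\tilde{s}_n \KO
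\wequi T^{\wedge n} \wedge \tilde{s}_0 \KO^{[-n]}$ for all $n \in \ZZ$, the first
assertion follows by periodicity.

In the two triangles for $\KO$, only the terms involving $\ul{\pi}_0(\KO)_*$ are
left to identify. By (H4), the map $\ul{K}^{MW}_* \to \ul{\pi}_0(\KO)_*$ is an
isomorphism in degree $0$, and by contraction also in degree $-1$. Applying
\eqref{eq:modules} to this map and to \eqref{eq:eta}, we get
\begin{align*}
  f_0 \ul{\pi}_0(\KO)_* &\wequi f_0 \ul{K}^{MW}_* = \tilde{H}\ZZ, \\
  f_1 \ul{\pi}_0(\KO)_* &\wequi f_1 \ul{K}^{MW}_*
     \wequi f_1(\Gm \wedge \ul{K}^W_*) \wequi \Gm \wedge H_W\ZZ. \qedhere
\end{align*}
\end{proof}

\end{document}
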